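\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{mathtools,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}

\title{Packing Links: Universal Exponents and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many mutually split copies of a link fit into the unit $d$-cube if the components of each copy must stay $\epsilon$ apart? For $d=3$ the answer is known to be $\exp(\Theta(\epsilon^{-3}))$. We prove that it is $\exp(\Theta(\epsilon^{-d}))$ for every link of spheres of codimension at least three that is not a split union of knots. For two-component links of this kind, with distance measured in the sup norm, we determine the exponent exactly, and it does not depend on the link. For $d=3$ we place the exponent between explicit constants that depend only on the number of components.
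\end{abstract}

\maketitle

\section{Introduction and Theorems}

When balls of radius $\epsilon$ are packed into the unit cube of $\R^d$, the order of magnitude $\epsilon^{-d}$ is obvious and the whole difficulty lies in the constant. For the packings of links introduced by Freedman \cite{Fre23}, even the order of magnitude took several papers to settle, and only for $d=3$. Here we settle it for links of codimension at least three in every dimension, and we take up the question of the constant.

A \emph{link} is a finite union of disjoint smoothly embedded spheres in $\R^d\subset S^d$, $d\ge3$, each of positive dimension and of codimension at least two. It is \emph{totally split} if its components lie in disjoint balls. It is \emph{minimal} if it is not totally split but all its proper sublinks are. Write $nL$ for the union of $n$ copies of $L$ lying in disjoint balls. The \emph{packing number} $n_L(\epsilon)$ is the supremum of those $n$ for which $nL$ can be isotoped into $(0,1)^d$ so that any two components \emph{of the same copy} are at distance $\ge\epsilon$. Different copies may come arbitrarily close. If distance is measured in the sup norm we write $n_L^\infty(\epsilon)$, so that $n_L^\infty(\epsilon)\le n_L(\epsilon)$.\footnote{Logarithms are to base $2$. Asymptotic notation refers to $\epsilon\to0$ or to a grid size $T\to\infty$. Error terms may depend on $d$ and $L$.}

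Freedman \cite{Fre23} proved $\log n_L=O(\epsilon^{-3})$ for the classical Hopf link, and a bound polynomial in $\epsilon^{-1}$ for $\log n_L$ when $L\subset\R^3$ is homotopically essential. For Hopf links in $\R^d$ he placed $n_L$ between the orders $\epsilon^{-d}$ and $\exp(O(\epsilon^{-d}))$. Manin and Portnoy \cite{MP26} showed that every classical link has $\log n_L\ge c(L)\epsilon^{-3}$, with a constant that depends on a diagram of $L$. They also proved $\log n_L=O(\epsilon^{-3})$ for homotopically essential classical links, and conjectured this for all that are not totally split. Freedman \cite{Fre24} proved their conjecture, with an unspecified absolute constant. He points out that his argument has no counterpart in higher dimensions.

We proceed in three steps. Theorem \ref{thm:classical} gives explicit constants in $\R^3$ and removes the dependence of the lower bound on the diagram. Theorem \ref{thm:hopf} finds the exact sup-norm exponent for Hopf links in $\R^d$, $d\ge4$. Theorem \ref{thm:main}, the main result, treats all links of codimension at least three. For the higher-dimensional Whitehead and Borromean links, for example, we know of no earlier proof that $n_L(\epsilon)$ is even finite.

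\begin{thm}\label{thm:classical}
If $L\subset\R^3$ has $k$ components and is not totally split, then
\[
\frac{3}{5(k-1)^3}-o(1)\ \le\ \epsilon^3\log n_L(\epsilon)\ \le\ \frac{5\sqrt5}{4}+o(1).
\]
\end{thm}

We set up both halves of the proof in arbitrary dimension, since they will be used again. The upper bound begins with the pigeonhole argument of \cite{Fre23}.

\begin{defin*}
Color each component of $L$ red or blue. We say that $L$ has \emph{linear multiplicity} if there is a constant $C$ with the following property. Whenever $R\subset\R^d$ is a polyhedral complex with $D$ cells (of all dimensions), and $nL$ is embedded with its red components in the interior of $R$ and its blue components outside $R$, we have $n\le CD$.
\end{defin*}

Let $\theta_d$ be the infimum of the number of points per unit volume over all lattices in $\R^d$ of covering radius at most $\frac12$. The cubic lattice gives $\theta_d\le d^{d/2}$. The body-centered cubic lattice of side $a$ has $2a^{-3}$ points per unit volume and covering radius $\sqrt5a/4$, so $\theta_3\le5\sqrt5/4<2.8$.

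\begin{lemma}\label{lm:pigeon}
If some sublink of $L$, suitably colored, has linear multiplicity, then $\epsilon^d\log n_L(\epsilon)\le\theta_d+o(1)$.
\end{lemma}

\begin{proof}
A packing of $L$ restricts to a packing of the sublink, so we may assume the sublink is $L$. Fix $\theta>\theta_d$. For small $\epsilon$ there is a lattice whose closed Voronoi cells have diameter $<\epsilon$, with at most $\theta\epsilon^{-d}$ of them meeting the cube. To each copy of $L$ assign the union $R$ of the cells that meet its red components. These components lie in the interior of $R$, and the blue components of the same copy miss $R$. There are at most $2^{\theta\epsilon^{-d}}$ possible $R$, and each is assigned to $O(\epsilon^{-d})$ copies.
\end{proof}

The next lemma is a variant of the compression argument in \cite{Fre24}.

\begin{lemma}\label{lm:genus}
Let $L\subset\R^3$ be a link whose components are not separated by any $2$-sphere. For any coloring that uses both colors, $L$ has linear multiplicity.
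\end{lemma}

\begin{proof}
Let $F$ be the boundary of a thin regular neighborhood of $R$. The total genus of $F$ is $b_1(R)\le D$. Let $Q_1,\dots,Q_n$ be disjoint balls containing the copies, with boundaries transverse to $F$. Surger $F$ along innermost disks in the spheres $\partial Q_j$ until it misses these spheres. This does not raise the total genus, and it does not change the mod $2$ homology class of $F$ in the complement of $nL$. So an arc in $Q_j$ from a red component to a blue one still meets $F$ an odd number of times. Hence some component of $F$ inside $Q_j$ separates the $j^{\text{th}}$ copy. It is not a sphere, so the total genus is at least $n$.
\end{proof}

For the lower bound, let $G_T$ be the grid graph on $\{1,\dots,T\}^d$. Call its vertices \emph{sites}, and call the last coordinate \emph{height}. Given a red-blue coloring of the sites, adjoin a red layer at height $T+1$ and a blue layer at height $0$. The coloring is \emph{rooted} if each color then spans a connected subgraph. It is \emph{monotone} if the top layer is joined to every red site by a red path, and every blue site to the bottom layer by a blue path, along which height never increases. Let $\rho(T)$ and $\rho'(T)$ count the rooted and the monotone colorings.

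\begin{lemma}\label{lm:count}
$\log\rho(T)\ge\log\rho'(T)\ge\frac{2d-3}{2d-1}\,T^d-O(T^{d-1})$.
\end{lemma}

\begin{proof}
Monotone colorings are rooted. To produce many of them we use the perfect Lee code \cite{GW70}. For $x\in\{1,\dots,T\}^{d-1}$ let $\sigma(x)=\sum_i ix_i \bmod (2d-1)$. Color the vertical column over $x$ red if $\sigma(x)=0$ and blue if $\sigma(x)=1$. Color red all other columns along the sides of the grid. Each remaining column has neighbors of every residue except its own, so it is adjacent to a red column and to a blue one. Every coloring of the remaining sites is therefore monotone.
\end{proof}

Say that a link \emph{has a diagram} if its vertical projection to $\R^{d-1}$ is an immersion whose multiple points are finitely many transverse double points, and the projection of each component has a nowhere zero normal field. Such a link is determined up to isotopy by its projection and its over- and undercrossings, because height functions can be interpolated linearly. Every classical link has a diagram. So does the Hopf link $S^p\sqcup S^q\subset\R^{p+q+1}$, $p,q\ge1$: take two round spheres in $\R^{p+q}$ meeting transversally in two points, with one overcrossing and one undercrossing.

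Following \cite{MP26}, we will distinguish the copies of a link by binary words and repair the crossings between different copies with fingers. Here the words are rooted colorings, and a single grid serves all crossings between a given pair of components.

\begin{lemma}\label{lm:build}
Let $\Lambda\subset\R^d$ have a diagram. Label its components by $1,\dots,k$, where $k\ge2$ and every label is used at least once. Fix $0<\lambda<1/(k-1)$, let $\epsilon$ be small, and put $T=\lfloor\lambda/\epsilon\rfloor$. Suppose that $n\le\rho(T)/(T^d+1)$ if $d\ge4$, and that $n\le\rho'(T)/(T^d+1)$ if $d=3$. Then there are connected open sets $W_c^j\subset(0,1)^d$, $1\le c\le k$, $1\le j\le n$, such that:
\begin{enumerate}
\item $W_c^j$ and $W_{c'}^j$ are at sup distance $\ge\epsilon$ whenever $c\ne c'$;
\item $n\Lambda$ can be isotoped so that the components of the $j^{\text{th}}$ copy with label $c$ lie in $W_c^j$.
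\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: boxes.} Let $\Gamma$ be the union of $\Lambda$ and the vertical segments that join the two points over each double point. Give each half of a segment the label of its endpoint. Add disjoint labelled arcs to $\Gamma$ so that the part with each label is connected.

Consider a pair of labels $a<b$ that occur together on some segment. Take small horizontal $(d-1)$-disks through the midpoints of all such segments and band them together into one disk. Twist the bands where necessary, so that all the halves labelled $a$ leave this disk on the same side. We can choose the disks for different pairs to be disjoint and to meet $\Gamma$ only in these midpoints. Thicken each disk to a product $I^{d-1}\times I$ that meets $\Gamma$ in $I$-fibers, and whose fibers are vertical near the segments. Call its $a$-side the top.

There are at most $\binom k2\le(k-1)^d$ of these products. Fix $\lambda'$ with $\lambda<\lambda'<1/(k-1)$. By the disk theorem, an ambient isotopy carries the products, with their fibers, onto disjoint closed axis-parallel cubes of side $\lambda'$ in $(0,1)^d$, and carries $\Gamma$ into $(0,1)^d$. We call these cubes \emph{boxes}. Each has a top label and a bottom label. Let $\Gamma_c$ be the image of the part of $\Gamma$ labelled $c$, with the interiors of the boxes removed. The $\Gamma_c$ are disjoint, compact and connected, and $\Gamma_c$ meets a box only in a top or bottom face labelled $c$. Nothing so far depends on $\epsilon$.

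\emph{Step 2: the sets $W_c^j$.} Choose distinct rooted colorings $\chi_1,\dots,\chi_n$ of $G_T$, monotone if $d=3$, that all have the same number of red sites. This is possible because that number takes at most $T^d+1$ values. Then
\begin{equation}\label{eq:conflict}
\text{for all } i\ne j \text{ some site is red in }\chi_i\text{ and blue in }\chi_j.
\end{equation}

Put $s=\lambda'/(T+3)$. For small $\epsilon$ we have $s>\epsilon$. In each box place a copy of $G_T$ and its two extra layers, with spacing $s$ and at distance $\ge s$ from every face. The closed regions above the top layer and below the bottom layer are slabs of thickness $s$. Let $V_c^j$ be the union of the following sets:
\begin{itemize}
\item the set $\Gamma_c$;
\item in each box with top label $c$, the top slab and the red subgraph of $\chi_j$;
\item in each box with bottom label $c$, the bottom slab and the blue subgraph of $\chi_j$.
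\end{itemize}
This set is connected, since $\chi_j$ is rooted.

For small $\epsilon$ the sets $V_1^j,\dots,V_k^j$ are at mutual sup distance $\ge s$. Indeed, disjoint subgraphs of the grid are $s$ apart. Each subgraph is at least $s$ from the slab of the other color and from everything outside its box. All other pairs of pieces with different labels stay a distance apart that is bounded below independently of $\epsilon$. Let $W_c^j$ be the open $\frac12(s-\epsilon)$-neighborhood of $V_c^j$. Then (1) holds.

\emph{Step 3: parallel copies.} Return to the original position of $\Lambda$, and use the normal fields to make $n$ very close parallel copies of its projection. Each double point becomes an $n\times n$ array of double points, and no others appear. Let copy $i$ cross over copy $j$ whenever $i<j$, and within each copy use the crossings of $\Lambda$. This is a diagram of $n\Lambda$, because the copies can be lifted into disjoint horizontal layers.

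We realize the same diagram in another way. First lift every copy by the height function of $\Lambda$. Then a crossing can be wrong only if it involves two \emph{different} copies. At each wrong crossing, push a thin finger from each of the two sheets along the vertical segment joining them, until the fingers just pass each other halfway. The resulting link is $n\Lambda$, and it lies as close to $\Gamma$ as we please.

Now apply the isotopy of Step 1. Outside the boxes, every component lies in its own $W_c^j$. Inside a box with labels $a,b$, the link consists of pairs of fingers along disjoint vertical \emph{axes}. On each axis, a finger with label $a$ from some copy $i$ runs along the upper half, and a finger with label $b$ from some copy $j\neq i$ runs along the lower half.

\emph{Step 4: rerouting.} For each axis choose a site as in \eqref{eq:conflict}. Take a path that starts at the top end of the axis, runs through the top slab and the red subgraph of $\chi_i$ to this site, and continues through the blue subgraph of $\chi_j$ and the bottom slab to the bottom end of the axis. Perturb these paths to disjoint smooth arcs that agree with the axes near their ends. The first half of each arc lies in $W_a^i$ and the second half in $W_b^j$.

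If $d\ge4$, general position shows that this system of arcs is isotopic to the system of axes, relative to the boundary of the box. If $d=3$, the colorings are monotone, so we can arrange that height strictly decreases along every arc. The arcs then form a pure braid. Insert the inverse braid in the top slab, which lies in $W_a^i$ for every $i$. The arcs are now isotopic to the axes in this case too.

So an ambient isotopy, supported in the interiors of the boxes, carries the closed upper half of each axis into $W_a^i$ and its closed lower half into $W_b^j$. This isotopy does not depend on the width of the fingers. If they are thin enough and overlap little enough, it carries them into the same open sets. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The link $L$ has a minimal sublink, and no sphere separates the components of a minimal link. Lemmas \ref{lm:pigeon} and \ref{lm:genus} give the upper bound. For the lower bound, apply Lemma \ref{lm:build} to $L$ with a different label on each component, use Lemma \ref{lm:count}, and let $\lambda\to1/(k-1)$.
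\end{proof}

\begin{note}
Some dependence on $k$ is unavoidable. Suppose no sphere separates the components of $L$. In the proof of Lemma \ref{lm:pigeon}, every copy has a component that meets at most $1/k$ of the cells, and Lemma \ref{lm:genus} allows us to make that component the only red one. The upper bound is then multiplied by the binary entropy of $1/k$, which tends to $0$ as $k\to\infty$.
\end{note}

For $d\ge4$ Lemma \ref{lm:build} accepts every rooted coloring, and in the sup norm this turns out to be optimal. Let $\beta(T)$ be the number of red-blue colorings of $G_T$, without the extra layers, in which each color spans a nonempty connected subgraph.

\begin{thm}\label{thm:hopf}
For every $d\ge3$ the limit $\kappa_d=\lim_{T\to\infty}T^{-d}\log\beta(T)$ exists, and $\frac{2d-3}{2d-1}\le\kappa_d\le1$. If $d\ge4$ and $H=S^p\sqcup S^q\subset\R^d$ is a Hopf link with $p,q\ge1$, then
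\[
\lim_{\epsilon\to0}\epsilon^d\log n_H^\infty(\epsilon)=\kappa_d.
\]
\end{thm}

\begin{proof}
We will use twice the fact that disjoint nonempty connected red and blue sets of sites extend to a coloring counted by $\beta(T)$. To see this, repeatedly give an uncolored site the color of a colored neighbor.

First we show that for $T\geq2$
\begin{equation}\label{eq:rhobeta}
\rho(T)\ge\beta(T)/(T^d+1)^2.
\end{equation}
Take a coloring counted by $\beta(T)$. If there is no red site at height $T$, choose a highest red site and recolor the column above it red. The layers above that site were entirely blue. They remain connected when one column is removed, and no blue path entered them through that column. So both colors remain connected. Next, if there is no blue site at height $1$, recolor the column below a lowest blue site in the same way. The result is rooted, and together with the chosen sites it determines the original coloring. This proves \eqref{eq:rhobeta}.

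Next we show that
\begin{equation}\label{eq:super}
\beta(T)\ge\rho(t)^{m^d}\quad\text{whenever } T\ge m(t+1)+2.
\end{equation}
Take $m+1$ horizontal layers of side $mt$, alternately blue and red. Between consecutive ones place $m^{d-1}$ copies of $G_t$ with arbitrary rooted colorings, turned upside down where the red layer is the lower one. Add a red wall along one side and a blue wall along the opposite side. Both colors are now connected, and we extend the coloring to $G_T$. This proves \eqref{eq:super}.

By \eqref{eq:super}, $\liminf_T T^{-d}\log\beta(T)\ge(t+1)^{-d}\log\rho(t)$ for every $t$. Together with \eqref{eq:rhobeta}, this shows that $T^{-d}\log\beta(T)$ and $T^{-d}\log\rho(T)$ converge to the same limit $\kappa_d$. The bounds on $\kappa_d$ follow from Lemma \ref{lm:count} and from $\beta(T)\le2^{T^d}$. Lemma \ref{lm:build} with $k=2$ and $\lambda\to1$ now gives $\liminf\epsilon^d\log n_H^\infty(\epsilon)\ge\kappa_d$.

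For the upper bound, let $L$ be any two-component link of linear multiplicity, with one component of each color. Divide the cube into $T^d$ closed subcubes, where $T=\lfloor1/\epsilon\rfloor+1$, and identify these with the sites of $G_T$. No subcube meets both components of one copy. The subcubes containing a given point form a connected set of sites, and hence so do the subcubes meeting a given component. Each copy therefore determines two disjoint connected sets of sites. Extend them to a coloring counted by $\beta(T)$, and let $R$ be the union of the red subcubes. By linear multiplicity,
\begin{equation}\label{eq:sup}
n_L^\infty(\epsilon)=O(T^d)\,\beta(T),\qquad\text{so}\qquad\epsilon^d\log n_L^\infty(\epsilon)\le\kappa_d+o(1).
\end{equation}

Finally, any link $r\sqcup b$ with nonzero linking number has linear multiplicity. Linking with the blue component $b_j$ is a linear functional on $H_p(R;\Q)$, where $p=\dim r$. It is nonzero on $r_i$ exactly when $i=j$. So the classes of the $r_i$ are independent, and $n\le D$.
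\end{proof}

\begin{note}
Freedman \cite{Fre23} also considers the weaker requirement that the components merely have the same mod $2$ linking numbers as $nH$. For connected components of dimensions $p,q\ge1$, the sup-norm exponent of that problem is $\kappa_d$ for every $d\ge3$, \emph{including} $d=3$. The upper bound is the one above with $\Z/2$ coefficients. For the lower bound when $d=3$, use all rooted colorings, and in Step 4 re-embed thin tubes about the axes along the chosen arcs, however these are knotted. Each finger, closed up in the end of its tube, is null-homologous in that tube, so no linking number changes.
\end{note}

We now pass from Hopf links to arbitrary links of codimension at least three.

\begin{thm}\label{thm:main}
Let $L\subset\R^d$ have $k$ components, all of codimension at least three, and suppose $L$ is not totally split. Then
\[
\frac{\kappa_d}{(k-1)^d}-o(1)\ \le\ \epsilon^d\log n_L(\epsilon)\ \le\ \theta_d+o(1).
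\]
In particular $n_L(\epsilon)=\exp(\Theta(\epsilon^{-d}))$. If $k=2$, then
\[
\lim_{\epsilon\to0}\epsilon^d\log n_L^\infty(\epsilon)=\kappa_d.
\]
\end{thm}

Write $L=K_1\cup\dots\cup K_k$ and $p_c=\dim K_c$. By general position, a circle component of such a link is a split unknot. It lies in no minimal sublink. For the lower bound we can pack the other components into a slightly smaller cube and put tiny circles in the margin. So we assume from now on that $2\le p_c\le d-3$ for all $c$, and hence that $d\ge5$.

The complement of such a link is simply connected. By general position again, a system of disjoint arcs joining its components is determined up to isotopy by which components are joined. We also use Haefliger's theorem that the isotopy classes of links with given dimensions $p_c\le d-3$ form an abelian group under componentwise connected sum (\cite{Hae66}; see also \cite{CFS14}). The lower bound comes from exhibiting $L$ as a satellite of Hopf links.

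\begin{lemma}\label{lm:satellite}
Let $\Lambda$ be the split union of Hopf links $H_{ab}$, $1\le a<b\le k$, where $H_{ab}$ consists of a $p_a$-sphere labelled $a$ and its meridian sphere labelled $b$. The spheres with each label $c$ can be joined by arcs into disjoint connected polyhedra $P_1,\dots,P_k$ with the following property. Given any neighborhoods of the $P_c$, the link $L$ can be isotoped so that each $K_c$ lies in the given neighborhood of $P_c$.
\end{lemma}

\begin{proof}
For $0\le b\le k$, let $\pi_b$ be the endomorphism of the group of links that replaces the components with index $>b$ by split unknots. Then $L=L_1+\dots+L_k$, where $L_b=\pi_bL-\pi_{b-1}L$. In $L_b$ the components with index $>b$ are split unknots, and those with index $<b$ form a trivial link $U_1\cup\dots\cup U_{b-1}$. In particular, $L_1$ is a knot together with split unknots.

Let $b\ge2$. For each $a<b$, the sphere $S^d$ is the union of tubular neighborhoods of $U_a$ and of its meridian $m_a$. Take the connected sum of these $b-1$ decompositions. This writes $S^d$ as the union of regular neighborhoods of two disjoint connected polyhedra. The first consists of the $U_a$ and some arcs, and the second of the $m_a$ and some arcs. By general position the $b^{\text{th}}$ component of $L_b$ misses the first polyhedron. So it can be pushed arbitrarily close to the second by an isotopy that fixes the $U_a$. The links $U_a\cup m_a$ are the $H_{ab}$.

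Place these configurations for $b=2,\dots,k$ in disjoint balls, and join the pieces with equal labels by arcs to obtain the $P_c$. Form the connected sum of the $L_b$ inside the given neighborhoods of the $P_c$. The split unknots contribute nothing, and the knot from $L_1$ can be tied in a tiny ball.
\end{proof}

For the upper bound we need an invariant that detects \emph{every} minimal link and takes only $\exp(O(D))$ values on a complex with $D$ cells. Maps to a space with finite homotopy groups will serve.

Let $L$ be minimal. Let $N_c$ be disjoint closed tubular neighborhoods of the $K_c$, and let $X$ be the \emph{exterior} of $L$, that is, the closure of $S^d\setminus\bigcup N_c$. Put
\[
q_c=d-p_c-1\ge2,\qquad Y=S^{q_1}\vee\dots\vee S^{q_k}.
\]
The exterior of the single knot $K_c$ is simply connected. By Alexander duality and Whitehead's theorem, the meridian is a homotopy equivalence from $S^{q_c}$ to this exterior. Restricting a homotopy inverse gives a map $u_c\colon\partial N_c\to S^{q_c}\subset Y$.

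Join the $N_c$ by $k-1$ disjoint $1$-handles in $X$ to form a connected manifold $N'$. Put $M=\partial N'$, and let $X'$ be the closure of $S^d\setminus N'$. For the same reasons as before, the meridians give a homotopy equivalence $Y\to X'$. Let $g\colon X'\to Y$ be a homotopy inverse. Arrange that each $u_c$ sends the feet of the handles to the base point. Define $u\colon M\to Y$ to be $u_c$ on $M\cap\partial N_c$ and constant on the rest of $M$. We will compare the two maps $g|_M$ and $u$.

\begin{defin*}
Let $Z$ be a simply connected space and $v\colon Y\to Z$ a map. A map to $Z$ from the exterior of a sublink of $L$, possibly with an open ball removed, is \emph{standard} if on each boundary component $\partial N_c$ it is homotopic to $vu_c$.
\end{defin*}

\noindent We use the same term for split unions of copies of sublinks of $L$. Observe the following.
\begin{itemize}
\item[($*$)] A map $f$ to $Z$ from $X'$, or from $X'$ minus an open ball, extends over the $1$-handles to a standard map if and only if $f|_M\simeq vu$.
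\end{itemize}
Indeed, if $f|_M=vu$, extend by the constant map. Conversely, a standard map can be homotoped to equal $vu_c$ on each $\partial N_c$. Since $Z$ is simply connected, it can then be homotoped to be constant on the handles.

Let $L_0$ be the totally split link with the same components as $L$. Build $X_0$, $X_0'$ and $g_0$ for $L_0$ in the same way. We identify $N'$ with its counterpart for $L_0$, by a diffeomorphism that is induced on each $N_c$ by an isotopy of $K_c$. Thus $\partial X_0'=M$. Collapsing everything outside $k$ disjoint balls around the components gives a map $X_0\to Y$ that is standard for $v=\mathrm{id}$. Its restriction to $X_0'$ is inverse to the meridians. By ($*$),
\begin{equation}\label{eq:split}
g_0|_M\simeq u.
\end{equation}

We need two classical theorems.
\begin{itemize}
\item \emph{Splitting} (\cite{Bro66}, \cite[Theorem 12.1]{Wal99}). Let $h\colon X\to X_0$ be a homotopy equivalence of compact simply connected smooth manifolds of dimension $\ge6$ that restricts to a diffeomorphism of the boundaries. Let $\Sigma$ be a sphere in the interior of $X_0$ that divides it into two simply connected parts. Then $h$ is homotopic, relative to the boundary, to a map transverse to $\Sigma$ for which the preimage of $\Sigma$ is a homotopy sphere.
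\item \emph{Sullivan's Hasse principle} (\cite[Theorem 3.2]{Sul74}). Suppose two maps from a finite complex to a simply connected finite complex $Y$ are not homotopic. Then they remain non-homotopic after composition with some map from $Y$ to a space with finite homotopy groups.
\end{itemize}

\begin{lemma}\label{lm:detect}
If $d\ge6$ and $L$ is minimal, then there are a simply connected space $Z$ with finite homotopy groups and a map $v\colon Y\to Z$ such that $vg|_M\not\simeq vu$.
\end{lemma}

\begin{proof}
Suppose that $g|_M\simeq u$. Compose $g$ with a homotopy inverse of $g_0$. By \eqref{eq:split} this gives a homotopy equivalence $X'\to X_0'$, which we may take to be the identity on $M$. Extending by the identity on the $1$-handles gives a homotopy equivalence $h\colon X\to X_0$ that is the identity on the boundary.

Apply the splitting theorem to a sphere that separates $K_1$ from the rest of $L_0$. We obtain a homotopy $(d-1)$-sphere in $S^d$ that separates $K_1$ from the rest of $L$. Its two sides are contractible, so they are balls by the $h$-cobordism theorem \cite{Sma62}. The rest of $L$ is totally split by minimality. Hence $L$ is totally split, a contradiction.

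So $g|_M\not\simeq u$, and Sullivan's theorem supplies $v\colon Y\to Z$. Since $Y$ is simply connected, we may replace $Z$ by its universal cover.
\end{proof}

\begin{lemma}\label{lm:mult}
Let $d\ge6$ and let $L$ be minimal. Color $K_1$ red and the other components blue. Then $L$ has linear multiplicity.
\end{lemma}

\begin{proof}
Take $v\colon Y\to Z$ from Lemma \ref{lm:detect}, and let $A=\pi_{d-1}(Z)$, a finite abelian group. The obstruction to the existence of a standard map on $X$ may lie in the top dimension, where contributions from different copies can cancel. We first control this cancellation.

Let $L'$ be a sublink of $L$, or a split union of such sublinks, lying inside a ball $Q$. Let $A(L')\subset A$ be the set of classes $[f|_{\partial Q}]$, where $f$ ranges over the standard maps on the exterior of $L'$ in $Q$. By the disk theorem this set does not depend on $Q$. The exterior of $L'$ in $S^d$ has a standard map if and only if $0\in A(L')$. A map to $Z$ on the boundary of a ball with holes extends if and only if the outer class is the sum of the inner ones. So for split unions we have the sumset formula
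\begin{equation}\label{eq:sum}
A(L'\sqcup L'')=A(L')+A(L'').
\end{equation}

The group $A$ acts on the set $[M,Z]$ of homotopy classes through the pinch map $M\to M\vee S^{d-1}$. We write this action additively. The space $X'$ minus an open ball is homotopy equivalent to $X'\vee S^{d-1}$, and the inclusion of $M$ corresponds to the pinch map. A standard map agrees with $vg$ on the meridians, so on the summand $X'\simeq Y$ it is homotopic to $vg$. With a suitable orientation of the pinched sphere, ($*$) therefore gives
\[
A(L)=\{\alpha\in A:\ [vg|_M]+\alpha=[vu]\}.
\]
The same argument and \eqref{eq:split} show that $A_0\coloneqq A(L_0)$ is the stabilizer of $[vu]$, which is a subgroup of $A$. By Lemma \ref{lm:detect}, $A(L)$ is either empty or a coset of $A_0$ other than $A_0$ itself. Let $\ell$ be a prime dividing the order of this coset in $A/A_0$. If $A(L)$ is empty, let $\ell=2$.

Each $A(K_c)$ contains $0$, since $u_c$ extends over the exterior of $K_c$. By \eqref{eq:sum}, $A_0=\sum_cA(K_c)$. Every proper sublink $L'$ of $L$ is totally split, so it satisfies
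\begin{equation}\label{eq:proper}
0\in A(L')\subset A_0.
\end{equation}

Now let $nL$ be embedded with its red parts $r_j$ in the interior of $R$ and its blue parts $b_j$ outside $R$. Let $F$ be the frontier of $R$, a complex with at most $D$ cells. Choose the tubular neighborhoods to miss $F$. For $I,J\subset\{1,\dots,n\}$, let $X(I,J)$ be the exterior of $\bigcup_{i\in I}r_i\cup\bigcup_{j\in J}b_j$. This link is a split union of $\abs{I\cap J}$ copies of $L$ and some proper sublinks of $L$. So \eqref{eq:sum} and \eqref{eq:proper} give two facts:
\begin{enumerate}
\item[(a)] if $I\cap J=\varnothing$, then $X(I,J)$ has a standard map;
\item[(b)] if $X(I,J)$ has a standard map, then $\ell$ divides $\abs{I\cap J}$.
\end{enumerate}

For each of the $2^n$ subsets $I$, with complement $\bar I$, use (a) to choose a standard map $f_I$ on $X(I,\bar I)$. Let $C=\max_{m\le d}\abs{\pi_m(Z)}$. Extending over one cell at a time shows that $\abs{[F,Z]}\le C^D$. Hence there is a family $\mathcal I$ of at least $2^n/C^D$ subsets $I$ for which the maps $f_I|_F$ are all homotopic.

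Let $I,J\in\mathcal I$. After a homotopy, $f_I$ and $f_J$ agree on $F$. Using $f_I$ inside $R$ and $f_J$ outside $R$, we obtain a standard map on $X(I,\bar J)$. By (b),
\[
\abs{I\cap\bar J}\equiv0\pmod\ell\qquad\text{for all }I,J\in\mathcal I.
\]

We finish with the linear algebra argument of \cite{Ber69}. In $(\Z/\ell)^n$, the indicator vectors of the members of $\mathcal I$ span one subspace, and the indicator vectors of their complements span another. These subspaces are orthogonal, so one of them has dimension at most $n/2$. A vector in an $m$-dimensional subspace is determined by $m$ suitably chosen coordinates, so such a subspace contains at most $2^m$ zero-one vectors. Thus $2^n/C^D\le\abs{\mathcal I}\le2^{n/2}$, which gives $n\le2D\log C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a minimal sublink of $L$. If $d\ge6$, it has linear multiplicity by Lemma \ref{lm:mult}. If $d=5$, its components are $2$-spheres, and links of $2$-spheres in $S^5$ are classified by their pairwise linking numbers \cite{Hae62}. So the sublink consists of two components with nonzero linking number, and it has linear multiplicity by the proof of Theorem \ref{thm:hopf}. The upper bounds now follow from Lemma \ref{lm:pigeon} and, when $k=2$, from \eqref{eq:sup}.

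For the lower bounds, apply Lemma \ref{lm:build} to the labelled link $\Lambda$ of Lemma \ref{lm:satellite}. Inside each connected open set $W_c^j$, join the spheres of the $j^{\text{th}}$ copy with label $c$ by arcs, in the same pattern as in $P_c$. By general position the arcs can be taken disjoint from each other, and from $n\Lambda$ except at their ends.

All the spheres have codimension at least three, so the isotopy type of the resulting polyhedron does not depend on the routes of the arcs. It is therefore the split union of $n$ copies of $P_1\cup\dots\cup P_k$. By Lemma \ref{lm:satellite} we can place a copy of $L$ in a thin neighborhood of each of these. This embeds $nL$ with the $c^{\text{th}}$ component of the $j^{\text{th}}$ copy in $W_c^j$. Hence
\[
n_L(\epsilon)\ge n_L^\infty(\epsilon)\ge\left\lfloor\frac{\rho(T)}{T^d+1}\right\rfloor,\qquad T=\lfloor\lambda/\epsilon\rfloor.
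\]
Since $T^{-d}\log\rho(T)\to\kappa_d$, letting $\lambda\to1/(k-1)$ completes the proof.
\end{proof}

\section{Discussion}

In each of the three theorems, a single separating complex accommodates only linearly many copies. The invariant that detects the link therefore affects only a polynomial factor in the upper bound, and the exponent counts the ways of separating one component from the others. This is why the exponents above do not reflect the complexity of the link.

The statement one would most like is that $\epsilon^d\log n_L(\epsilon)$ converges to a constant depending only on $d$, for every two-component link that is not totally split. Our results fall short of it in three ways.

First, the exact exponent is obtained only in the sup norm, where the cubic grid is optimal for both the upper and the lower bound. In the Euclidean norm we have only the bounds $\kappa_d$ and $\theta_d$ of Theorem \ref{thm:main}, and we do not prove that the limit exists.

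Second, for $d=3$ the arcs in Step 4 of Lemma \ref{lm:build} can be knotted, and we avoided this by using monotone colorings. For classical two-component links in the sup norm, our arguments place the exponent between $\frac35$ and $\kappa_3\le1$. We attain $\kappa_3$ only for the linking number version of the problem.

Third, we do not treat general links in $\R^d$, $d\ge4$, that have a component of codimension two. Their exteriors are not simply connected, so the proof of Lemma \ref{lm:detect} does not apply. We do not know whether $n_L(\epsilon)$ is finite for all such links that are not totally split.

Finally, the constant in Lemma \ref{lm:mult} depends on $L$. So Theorem \ref{thm:main}, unlike the three-dimensional theorem of \cite{Fre24}, concerns one link type at a time.

\section{Acknowledgements}

The problem, the pigeonhole argument on colorings, and the use of finite quotients to detect linking are due to Freedman \cite{Fre23}, as is the compression argument behind Lemma \ref{lm:genus} \cite{Fre24}. Lemma \ref{lm:build} develops the construction of Manin and Portnoy \cite{MP26}. Comparing a link exterior with a wedge of meridian spheres is the basis of Haefliger's classification \cite{Hae66}. The gluing step in Lemma \ref{lm:mult} is modeled on the fooling set method of communication complexity.

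\end{document}
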